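# Hodge classes and Weil classes on abelian varieties of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $X$ be a complex abelian variety, $\mathcal B^\bullet(X)$ its Hodge ring and $\mathcal D^\bullet(X)$ the subring generated by divisor classes. Write $\mathcal W^\bullet(X)$ for the subring generated by the divisor classes and the classes $f^*w$, where $f\colon X\to Y$ is any homomorphism and $w$ is a Weil class on $Y$ with respect to a CM-field. (See (1.4).) Moonen and Zarhin [17] determined the Hodge groups of all $X$ with $\dim X\le 5$. They found that $\mathcal B^\bullet=\mathcal W^\bullet$ in this range, and that only fourfolds $Y$ are needed. André [2] proved that $\mathcal B^\bullet=\mathcal W^\bullet$ if $X$ is of CM-type.

Here we decide, in every dimension, when $\mathcal B^\bullet(X)=\mathcal W^\bullet(X)$ and when $\mathcal B^\bullet(X)=\mathcal D^\bullet(X)$. Hazama [7] and Murty [19] answered the second question for all powers of $X$ taken together; on individual powers see also [8]. For $X$ itself the answer is different: Mumford's fourfolds [18] have a small Hodge group but no exceptional classes. We find all examples of this behaviour.

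We need some terminology. Let $V=H^1(X,\mathbb Q)$. Write the complexified Lie algebra of the Hodge group $\mathrm{Hg}(X)$ as $\mathfrak g=\mathfrak z\oplus\mathfrak h$, with $\mathfrak z$ central and $\mathfrak h$ semisimple. For a homomorphism $\sigma$ from the center of $\mathrm{End}^0(X)$ to $\mathbb C$, the eigenspace $V_\sigma\subset V_{\mathbb C}$ is a sum of $m_\sigma$ copies of an irreducible $\mathfrak g$-module $U_\sigma$. We call $P=V_\sigma+V_{\bar\sigma}$ a *block*.

Put $\mathfrak l_P=\mathfrak{sp}(U_\sigma)$ if $\sigma$ belongs to a simple factor of Type I or II, $\mathfrak l_P=\mathfrak{so}(U_\sigma)$ for Type III, and $\mathfrak l_P=\mathfrak{sl}(U_\sigma)$ for Type IV. Then $\mathfrak h\subset\mathfrak l:=\bigoplus\mathfrak l_P$. Let $\mathfrak h_P$ be the image of $\mathfrak h$ in $\mathfrak l_P$. We call $P$ *classical* if $\mathfrak h_P=\mathfrak l_P$. We call it a *Heisenberg block* if $(\mathfrak h_P,P)$ is one of
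$$(\mathfrak{sl}_2\oplus\mathfrak{so}_{2n},\ \mathbb C^2\otimes\mathbb C^{2n})\ \ (n\ge2),\qquad(\mathfrak{sl}_6,\ \wedge^3\mathbb C^6),\qquad(\mathfrak{so}_{12},\ \text{half-spin}).$$
For $n=2$ the first is $(\mathfrak{sl}_2^3,\ \mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2)$, which we call a *cube*. When we say that an ideal acts on a block, we mean that it acts non-trivially.

**(0.1) Theorem.** *Let $X$ be a complex abelian variety. Then $\mathcal B^\bullet(X)=\mathcal W^\bullet(X)$ if and only if the following three conditions hold.*

(A) *Every block is classical or Heisenberg.*

(B) *If a simple ideal of $\mathfrak h$ acts on more than one block then it is isomorphic to $\mathfrak{sl}_2$, and the blocks on which it acts can be numbered $P_0,\dots,P_r$ so that, for every $i\ge1$, the block $P_i$ is Heisenberg and*
$$\dim P_i>\dim P_0+\dots+\dim P_{i-1}.$$

(C) *Of the three simple ideals acting on a cube, at most one acts on a classical block.*

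Choose one $\sigma_j$ $(1\le j\le s)$ from each conjugate pair of non-real $\sigma$. Put $\delta(\sigma)=(\dim V_\sigma^{1,0}-\dim V_\sigma^{0,1})/m_\sigma$. Call $a\in\mathbb Z^s$ *balanced* if $\sum_j a_j\delta(\gamma\sigma_j)=0$ for all $\gamma\in\mathrm{Aut}(\mathbb C)$. For CM-type the next result reduces to Pohlmann's criterion [22].

**(0.2) Theorem.** *We have $\mathcal B^\bullet(X)=\mathcal D^\bullet(X)$ if and only if* (A), (B) *and* (C) *hold, $X$ has no factor of Type III, and there is no balanced $a\ne0$ with $|a_j|\le m_{\sigma_j}$ for all $j$.*

**(0.3) Theorem.** *Suppose $\mathrm{End}^0(X)=\mathbb Q$ and write $g=\dim X$.*

(i) *We have $\mathcal B^\bullet(X)=\mathcal D^\bullet(X)$ if and only if $\mathfrak h=\mathfrak{sp}_{2g}$ or $(g,\mathfrak h)$ is one of $(4,\mathfrak{sl}_2^3)$, $(10,\mathfrak{sl}_6)$, $(16,\mathfrak{so}_{12})$.*

(ii) *If $(g,\mathfrak h)=(16,\mathfrak{so}_{11})$ then $X$ has exceptional classes in codimension $8$ and in no other codimension.*

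(iii) *In all remaining cases $X$ has exceptional classes in some codimension $\le4$.*

The case $(4,\mathfrak{sl}_2^3)$ is that of the *Mumford fourfolds*. We shall see that the other pairs named in (i) and (ii) occur, as do all Heisenberg blocks and arbitrarily long sequences in (B).

Up to dimension 11 we can turn (0.1) into a list. Consider the following cases.

(a) $X$ is isogenous to the square of a Mumford fourfold.

(b) $X\sim X_1\times X_2$ with non-isogenous simple fourfolds $X_i$, and $\mathfrak h=\mathfrak{sl}_2^2$. Here $\mathrm{End}^0(X_1)$ is a quartic CM-field, and $\mathrm{End}^0(X_2)$ is a quartic CM-field or a definite quaternion algebra over $\mathbb Q$.

(c) $X\sim X_1\times X_2$ with $X_1$ a Mumford fourfold and $X_2$ a sixfold whose endomorphism algebra is a sextic CM-field, and $\mathfrak h=\mathfrak{sl}_2^3$.

(d) $X\sim X_1\times X_2$ with $X_1$ a fourfold whose endomorphism algebra is imaginary quadratic and $X_2$ a simple sixfold of Type III, and $\mathfrak h=\mathfrak{sl}_4$.

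(e) $X$ is simple, with invariants as in one row of this table.

| $\dim X$ | $\mathrm{End}^0(X)$ | $\mathfrak h$ |
|---|---|---|
| 8 | indefinite quaternion algebra over $\mathbb Q$ | $\mathfrak{sl}_2^3$ |
| 8 | definite quaternion algebra over $\mathbb Q$ | $\mathfrak{so}_7$ |
| 8 | quartic CM-field | $\mathfrak{sp}_4^2$ or $\mathfrak{sl}_2^4$ |
| 8 | CM-field of degree 8 | $\mathfrak{sl}_2^2$ |
| 9 | imaginary quadratic field | $\mathfrak{sl}_3^2$ |
| 10 | imaginary quadratic field | $\mathfrak{sl}_5$ |

(f) $X$ is a Mumford fourfold, or an eightfold with $\mathrm{End}^0(X)$ real quadratic and $\mathfrak h=\mathfrak{sl}_2^6$, or a tenfold with $\mathrm{End}^0(X)=\mathbb Q$ and $\mathfrak h=\mathfrak{sl}_6$.

**(0.4) Theorem.** *Suppose $\dim X\le11$.*

(i) *If $X$ has an abelian subvariety as in one of* (a)–(e) *then $\mathcal B^\bullet(X)\ne\mathcal W^\bullet(X)$.*

(ii) *Otherwise $\mathcal B^\bullet(X)=\mathcal W^\bullet(X)$. Moreover $X\sim Y\times Z_1\times\dots\times Z_r$, where $\mathfrak h=\mathfrak l$ for $Y$, the $Z_i$ are as in* (f), *and $\mathrm{Hg}(X)=\mathrm{Hg}(Y)\times\prod\mathrm{Hg}(Z_i)$.*

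The group $\mathrm{Hg}(Y)$ is written down in (1.6).

Two recent results give a consequence for algebraic cycles. Markman [14, Thm. 1.5.1 and Cor. 1.6.1] proved that the Weil classes on polarized sixfolds of Weil type with discriminant $-1$ are algebraic, and that the Hodge conjecture holds for abelian fourfolds. The Hodge conjecture for abelian varieties of CM-type is proved in the preprint [20]; see [16] for an account. Only the following corollary uses these results.

**(0.5) Corollary.** (i) *Suppose* (A), (B) *and* (C) *hold. Suppose also that each simple factor of Type III or IV is of CM-type, or is a fourfold of Type III, or has as endomorphism algebra an imaginary quadratic field acting with multiplicities $(2,1)$, $(2,2)$, $(3,1)$ or $(3,2)$. Then the Hodge conjecture holds for $X$.*

(ii) *These hypotheses hold for every product of abelian varieties of CM-type and simple abelian varieties of dimension $\le5$ in which no Mumford fourfold is repeated (up to isogeny), no factor is a fourfold whose endomorphism algebra is a quartic CM-field, and no factor is a non-CM fivefold with multiplicities $(4,1)$.*

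Powers of a single variety of dimension $\le 5$ with an imaginary quadratic action are treated in [21]. We do not prove that Weil classes are algebraic in general.

In §1 we identify $\mathcal W^\bullet(X)$ with a ring of invariants. In §2 we study the invariants coming from one block. In §3 we compute $\mathfrak h$ in dimension $\le11$. The results above are proved in §4, and §5 contains examples. Standard facts of invariant theory and representation theory are taken from [3] and [6].

## §1. Hodge groups and Weil classes.

**(1.1)** We have $\mathcal B^\bullet(X)\otimes\mathbb C=(\wedge V_{\mathbb C})^{\mathfrak g}$ and $\wedge V_{\mathbb C}=\bigotimes_P\wedge P$. Write $V_\sigma=U_\sigma\otimes M_\sigma$ and $n_\sigma=\dim U_\sigma$. The $\mathfrak g$-modules $U_\sigma$ are pairwise non-isomorphic, and $U_{\bar\sigma}\cong U_\sigma^\vee$.

Suppose $\sigma$ belongs to a simple factor $Y$ of multiplicity $r$. If $\mathrm{End}^0(Y)$ has dimension $d^2$ over its center, and the center has degree $e$, then $m_\sigma=rd$ and $2\dim Y=edn_\sigma$. In Type III, $n_\sigma$ is even and at least 4, because $U_\sigma$ has equal Hodge numbers and is irreducible. Thus $\mathfrak l$ is semisimple.

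Let $L$ be the centralizer of $\mathrm{End}^0(X)$ in the complex symplectic group of a polarization. It is the product over the blocks of the groups $\mathrm{Sp}(U_\sigma)$, $\mathrm O(U_\sigma)$ or $\mathrm{GL}(U_\sigma)$, and $\mathcal D^\bullet(X)\otimes\mathbb C=(\wedge V_{\mathbb C})^L$. See [15, §§2–3].

We call a block *single* if $P=U_\sigma$. It then belongs to a factor of Type I and multiplicity 1, it is symplectic, and $\mathfrak z$ acts trivially on it. Every other block contains $U_\sigma\oplus U_\sigma^\vee$ and is called *double*. Heisenberg blocks are single.

**(1.2)** Let $J\in\mathfrak g$ act as $i$ on $V^{1,0}$ and as $-i$ on $V^{0,1}$. By a conjugate we mean a conjugate under $\mathrm{Aut}(\mathbb C)$. The conjugates of $J$ generate $\mathfrak g$. A simple ideal of $\mathfrak h$ is *non-compact* if $J$ has a non-zero component in it; so every simple ideal has a non-compact conjugate.

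We use the following facts, due to Satake [23] and Deligne [4]; see [17, (1.5)]. All simple ideals are of classical type. As an $\mathfrak h$-module, $U_\sigma$ is a tensor product of minuscule representations of the simple ideals that act on it. At most one of these ideals is non-compact.

**(1.3) Lemma.** (i) *If all conjugates of a simple ideal $\mathfrak s$ are non-compact and $\mathfrak s$ acts on $P$, then no other simple ideal acts on $P$.*

(ii) *If $\sigma=\bar\sigma$ then a non-compact ideal acts on every conjugate of $U_\sigma$. If moreover just one simple ideal acts on $U_\sigma$, then all conjugates of that ideal are non-compact.*

(iii) *Suppose a non-compact ideal acts on every conjugate of $U_\sigma$. If $U_\tau\cong U_\sigma$ as $\mathfrak h$-modules then $\tau=\sigma$.*

*Proof.* (i) Otherwise two non-compact ideals would act on some conjugate of $P$.

(ii) The conjugates of $U_\sigma$ are self-dual, so $J$ is not scalar on them.

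(iii) We have $U_\tau\cong U_\sigma\otimes\chi$ for a character $\chi$ of $\mathfrak g$. Each conjugate $J'$ of $J$ is non-scalar on $U_\sigma$ and on $U_\tau$, so its set of eigenvalues is $\{i,-i\}$ on both. Hence $\chi(J')=0$ for all $J'$, and $\chi=0$. $\square$

**(1.4)** Let $K\subset\mathrm{End}^0(Y)$ be a CM-field containing the identity, and let $r=\dim_KH^1(Y,\mathbb Q)$. Then $W_K(Y)=\wedge_K^rH^1(Y,\mathbb Q)$ is naturally a subspace of $H^r(Y,\mathbb Q)$. If it consists of Hodge classes we call its elements *Weil classes*.

For $\sigma$ of Type III or IV put
$$\Delta_\sigma=\wedge^{n_\sigma}U_\sigma\otimes\mathrm{Sym}^{n_\sigma}M_\sigma\subset\wedge^{n_\sigma}V_\sigma .$$
This space is spanned by the lines $\wedge^{n_\sigma}(U_\sigma\otimes\mu)$, with $\mu$ in any Zariski dense subset of $M_\sigma$. The algebra $\mathfrak g$ acts on it through the trace $t_\sigma$ of $U_\sigma$.

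The proof of the next proposition adapts André's construction [2].

**(1.5) Proposition.** $\mathcal W^\bullet(X)\otimes\mathbb C=(\wedge V_{\mathbb C})^{\mathfrak z\oplus\mathfrak l}$.

*Proof.* Divisor classes are $\mathfrak l$-invariant. The algebra $\mathfrak l(Y)$ is semisimple and commutes with $K$, so it kills $W_K(Y)$. The algebra $\mathfrak l(X\times Y)$ commutes with $f^*$ and maps onto $\mathfrak l(X)$ and $\mathfrak l(Y)$. So $f^*W_K(Y)$ is killed by $\mathfrak l$. As Hodge classes are killed by $\mathfrak z$, we get the inclusion "$\subset$".

By the first fundamental theorem for $\mathrm{Sp}$, $\mathrm{SO}$ and $\mathrm{SL}$, the ring $(\wedge V_{\mathbb C})^{\mathfrak l}$ is generated by the $L$-invariants of degree 2 and the spaces $\Delta_\sigma$. It therefore suffices to show that $\Delta_{\tau_1}\cdots\Delta_{\tau_k}\subset\mathcal W^\bullet\otimes\mathbb C$ whenever $\sum t_{\tau_j}=0$.

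Choose a CM-field $K\subset\mathbb C$ that splits $\mathrm{End}^0(X)$. This is possible because central simple algebras over number fields have cyclotomic splitting fields. Then the $U_\sigma$ and $M_\sigma$ are defined over $K$. Given $\mu_j\in M_{\tau_j,K}$, put $N=\bigoplus_jU_{\tau_j,K}$ and define $\varphi\colon N\to V_K$ by $(u_j)\mapsto\sum u_j\otimes\mu_j$.

As a rational Hodge structure, $N$ embeds in a power of $V$. So $N=H^1(Y,\mathbb Q)$ for an abelian variety $Y$ with $K\subset\mathrm{End}^0(Y)$. Since $\sum t_{\tau_j}=0$, the space $W_K(Y)$ consists of Hodge classes. A non-zero multiple of $\mathrm{tr}_{K/\mathbb Q}\circ\varphi\colon N\to V$ equals $f^*$ for some $f\colon X\to Y$. On the summand $N\otimes_K\mathbb C$ of $N\otimes_{\mathbb Q}\mathbb C$, the map $\mathrm{tr}_{K/\mathbb Q}\circ\varphi$ is $\varphi\otimes1$. Hence $f^*W_K(Y)\otimes\mathbb C$ contains the product of the lines $\wedge^{n_{\tau_j}}(U_{\tau_j}\otimes\mu_j)$. These products span $\Delta_{\tau_1}\cdots\Delta_{\tau_k}$. $\square$

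**(1.6)** We have $t_\sigma(J)=i\,\delta(\sigma)$. Evaluating on the conjugates of $J$, we see that $\sum a_jt_{\sigma_j}=0$ if and only if $a$ is balanced. These relations determine $\mathfrak z$, so $\mathrm{Hg}(X)$ is known once $\mathfrak h\subset\mathfrak l$ is. In particular, if $\mathfrak h=\mathfrak l$ then
$$\mathrm{Hg}(X)_{\mathbb C}=\Big\{u\in L^0\ \Big|\ \prod_j\det(u|U_{\sigma_j})^{a_j}=1\text{ for all balanced }a\Big\}.$$

## §2. Invariants in the exterior algebra of a block.

In this section $\mathfrak h$ is any sum of classical simple Lie algebras, and $U$ is a tensor product of minuscule representations, one for each summand. The minuscule representations are the exterior powers for $\mathfrak{sl}_n$, the standard representations of $\mathfrak{sp}_{2l}$ and $\mathfrak{so}_{2l}$, and the spin and half-spin representations. If $U$ is symplectic we identify it with its dual and write $\omega$ for the form, so that $(\wedge U)^{\mathfrak{sp}(U)}=\mathbb C[\omega]$.

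**(2.1)** Recall the formula $\wedge(A\otimes Q)=\bigoplus_\lambda S_{\lambda'}A\otimes S_\lambda Q$, where $S_\lambda$ is the Schur functor and $\lambda'$ is the transposed partition. If $A$ is symplectic, a non-zero $S_{\lambda'}A$ contains an $\mathfrak{sp}(A)$-invariant exactly when all parts of $\lambda$ are even. If $Q$ is orthogonal of dimension $2n$, a non-zero $S_\lambda Q$ contains an $\mathfrak{so}(Q)$-invariant exactly when $\lambda_1,\dots,\lambda_{2n}$ have the same parity. The invariant is then unique up to a scalar.

For $\dim A=2$ this gives
$$\big(\wedge^{2k}(A\otimes Q)\big)^{\mathfrak{sl}(A)}=S_{(2^k)}Q,\qquad\big(\wedge(A\otimes Q)\big)^{\mathfrak{so}(Q)}=\mathbb C[\omega]\oplus\mathrm{Sym}^{2n}A.\tag{1}$$

The next lemma also follows from Howe's list of skew multiplicity-free modules [10]. Its proof explains the name "Heisenberg".

**(2.2) Lemma.** *If $U$ is Heisenberg then $(\wedge U)^{\mathfrak h}=\mathbb C[\omega]$.*

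*Proof.* For $\mathbb C^2\otimes\mathbb C^{2n}$ use (1). In the other two cases, grade the Lie algebra $E_6$, respectively $E_7$, by the coroot of the highest root $\theta$. The part of degree 0 is $\mathfrak h\oplus\mathbb C\theta^\vee$. The positive part is the Heisenberg algebra $\mathfrak n=U\oplus\mathbb Cz$, with $U$ in degree 1 and $z$ in degree 2.

By the Lefschetz decomposition it suffices to exclude a primitive invariant $0\neq u\in\wedge^kU$ with $k>0$. Such a $u$ is a cycle in the complex $\wedge\mathfrak n$. It is not a boundary, as boundaries are divisible by $z$. So it spans a one-dimensional submodule of $H_k(\mathfrak n)$ of weight $k\theta/2$.

By Kostant's theorem [11], the highest weights of $H^k(\mathfrak n)$ have the form $w\rho-\rho$, with $w$ in the Weyl group and $\rho$ the half-sum of the positive roots. Hence $|\rho-k\theta/2|=|\rho|$. This gives $k=\langle2\rho,\theta^\vee\rangle=\dim U+2$, which is absurd. $\square$

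**(2.3) Lemma.** *Let $m\ge5$ be odd. If $U$ is a half-spin representation of $\mathfrak{so}_{4m}$, or the representation $\wedge^m\mathbb C^{2m}$ of $\mathfrak{sl}_{2m}$, then $\dim(\wedge^6U)^{\mathfrak h}\ge2$.*

*Proof.* *Step 1: invariant 6-linear forms.* Realize a half-spin representation as $S=\wedge^{\rm even}\mathbb C^{2m}$. The algebra $\mathfrak{so}_{4m}$ has a parabolic subalgebra $\mathfrak{gl}_{2m}\oplus\wedge^2\mathbb C^{2m}$. Here $\wedge^2\mathbb C^{2m}$ acts by multiplication, and $1\in\mathfrak{gl}_{2m}$ acts on $\wedge^k$ as $k-m$. View $x\in\wedge^2\mathbb C^{2m}$ as a skew matrix. The coordinates of $e^x\in S$ are the principal Pfaffians of $x$, which are linearly independent functions.

Let $v$ be a $3\times6$ matrix of rank 3 with $vv^t=0$, and with columns $v_1,\dots,v_6$. Consider
$$\mathrm{Pf}\Big(\sum_{i=1}^6x_i\otimes v_iv_i^t\Big).$$
As a function of any one $x_i$ this is a linear combination of principal Pfaffians. To see this, choose a basis of $\mathbb C^3$ containing $v_i$ (if $v_i\neq 0$) and expand the Pfaffian of a sum. The expression therefore equals $\Phi_v(e^{x_1},\dots,e^{x_6})$ for a unique 6-linear form $\Phi_v$ on $S$.

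The expression is invariant under $\mathrm{SL}_{2m}$. It is invariant under simultaneous translation of the $x_i$, because $vv^t=0$. It is homogeneous of degree $3m$, so $\Phi_v$ is killed by $1\in\mathfrak{gl}_{2m}$. Being killed by a parabolic subalgebra, $\Phi_v$ is $\mathfrak{so}_{4m}$-invariant.

Let $N\cong(\mathbb C^2)^{\otimes m}$ be the span of the elements $\prod_j(1+y_je_{2j-1}\wedge e_{2j})$. Substituting block diagonal $x_i$ we find $\Phi_v|_N=\pm\ell_v^{\otimes m}$, where $\ell_v$ is the 6-linear form on $\mathbb C^2$ given by
$$\ell_v\big((1,y_1),\dots,(1,y_6)\big)=\det\Big(\sum y_iv_iv_i^t\Big)=\sum_{|I|=3}\det(v_I)^2\prod_{i\in I}y_i.$$
By the case $m=1$ of the construction, $\ell_v$ lies in the 5-dimensional space $R$ of $\mathrm{SL}_2$-invariant 6-linear forms on $\mathbb C^2$.

The space $N$ is killed by $\mathrm{diag}(1,-1,\dots,1,-1)\in\mathfrak{gl}_{2m}$. The centralizer of this element in $\mathfrak{so}_{4m}$ is another copy of $\mathfrak{gl}_{2m}$, and its kernel in $S$ is the representation $\wedge^m\mathbb C^{2m}$ of the corresponding $\mathfrak{sl}_{2m}$. So both assertions follow if we show that the alternations of the forms $\ell_v^{\otimes m}$ do not all lie on one line.

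*Step 2: two independent alternations.* The space $R$ has rational linear coordinates $z_1,\dots,z_6$ with $\sum z_i=0$, on which $\pi\in\mathfrak S_6$ acts as $\mathrm{sgn}(\pi)$ times the permutation given by an outer automorphism. (These are Joubert's coordinates; see [9].) Put $p_k=\sum z_i^k$. The forms
$$p_2^{(m-3)/2}p_3\qquad\text{and}\qquad p_2^{(m-5)/2}p_5$$
have degree $m$ and transform by the sign character. Regard such a form $f$ as a linear function on the symmetric tensors in $R^{\otimes m}$. It then takes the value $f(\ell)$ on the alternation of $\ell^{\otimes m}$. So it suffices to show that the two forms are linearly independent on the set of all $\ell_v$.

The row space of $v$ is maximal isotropic in $\mathbb C^6$. Let it run through the family containing the span of the vectors $e_{2j-1}+ie_{2j}$. This family is a $\mathbb P^3$, stable under the alternating group $\mathfrak A_6$, on which the Plücker coordinates are quadrics. Hence $v\mapsto\ell_v$ is a morphism $\mathbb P^3\to\mathbb P(R)$ given by quartics without common zeros. It is finite, and its image $Z$ is an irreducible hypersurface whose degree divides $4^3$. As $\mathfrak A_6$ is perfect, the equation $F$ of $Z$ is $\mathfrak A_6$-invariant.

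The point of $\mathbb P^3$ just named gives a rational $\ell_v$, so $p_2$ does not vanish identically on $Z$. If our two forms were dependent on $Z$, then $F$ would divide a non-zero quintic $\alpha p_2p_3+\beta p_5$. So $\deg F\in\{1,2,4\}$. Since $R$ is irreducible under $\mathfrak A_6$, it has no non-zero invariant linear form, and $p_2$ is its only invariant quadric up to scalars. This excludes degrees 1 and 2. It also excludes degree 4, where the cofactor of $F$ would be an invariant linear form. $\square$

The following fact is also visible in the computer-generated tables of [5]. We give a direct proof.

**(2.4) Lemma.** *Let $U$ be the spin representation of $\mathfrak{so}_{11}$. Then $\wedge^kU$ contains an invariant outside $\mathbb C[\omega]$ if and only if $k=16$.*

*Proof.* Extend $U$ to a half-spin representation of $\mathfrak{so}_{12}$. An irreducible $\mathfrak{so}_{12}$-module has an $\mathfrak{so}_{11}$-invariant exactly when its highest weight is $j\varepsilon_1$ for some $j\geq 0$. By (2.2) we must decide when such a module with $j>0$ occurs in $\wedge^kU$. Its highest weight vector is $\mathfrak{so}_{10}$-invariant, and has weight $j$ for the center of the Levi subalgebra $\mathfrak{so}_{10}\oplus\mathbb C$.

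Under this subalgebra $U=S\oplus S^\vee$, where $\dim S=16$ and the center has weights $\pm\frac12$. The line $\wedge^{16}S$ is a highest weight line of weight $8\varepsilon_1$. This settles $k=16$.

The module $\wedge^2S\cong\wedge^3\mathbb C^{10}$ is irreducible. The Casimir operator on a tensor power is a sum of terms involving one or two factors. It therefore acts on $\wedge^aS$ by a scalar which is a polynomial of degree $\le2$ in $a$. This polynomial vanishes at $0$ and $16$ but not at $1$, so it is $c\,a(16-a)$ with $c\ne0$. Thus $\wedge^aS\otimes\wedge^bS^\vee$ has $\mathfrak{so}_{10}$-invariants only if $a=b$ or $a+b=16$. For $k\ne16$ this forces $j=(a-b)/2=0$. $\square$

**(2.5) Proposition.** *Suppose $U$ is symplectic, $\mathfrak h\ne\mathfrak{sp}(U)$, and $U$ is not Heisenberg. Then $\wedge U$ contains an $\mathfrak h$-invariant outside $\mathbb C[\omega]$. Except in the case of* (2.4), *there is one of degree $\le8$.*

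*Proof.* First suppose $\mathfrak h$ is not simple. Write $U=A\otimes Q$, where $A$ is a symplectic representation of one simple ideal and $Q$ is an orthogonal representation of the sum $\mathfrak q$ of the others. As $0$ is not a weight, $\dim Q$ is even. If $\dim A\ge4$, the partitions $(4)$ and $(2,2)$ in (2.1) give two independent invariants of degree 4.

Let $\dim A=2$. Then $\mathfrak q\ne\mathfrak{so}(Q)$ by hypothesis, so irreducibility forces $\dim Q\ge6$. By (1) it suffices to find a $\mathfrak q$-invariant in $S_{(2,2)}Q$ or $S_{(2^4)}Q$ which is not $\mathfrak{so}(Q)$-invariant. As in Kostant [12], consider the Casimir tensor
$$c\in\mathrm{Sym}^2\mathfrak q\subset\mathrm{Sym}^2(\wedge^2Q)=S_{(2,2)}Q\oplus\wedge^4Q$$
and its component $\psi\in\wedge^4Q$. If $\psi=0$ then $c$ will do, because $\mathfrak q$ is not an ideal of $\mathfrak{so}(Q)$.

If $\psi\ne0$, view $S_{(2^4)}Q$ as the space of quadratic functions on the cone of decomposable 4-vectors. It contains $\psi^2\neq 0$, and its $\mathfrak{so}(Q)$-invariants are the multiples of the Gram determinant. The Gram determinant is not a square: for orthonormal $e_i$ its value on $e_1\wedge e_2\wedge e_3\wedge(xe_4+ye_5)$ is $x^2+y^2$. So $\psi^2$ will do.

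Now suppose $\mathfrak h$ is simple. Then, for some odd $m\ge3$, the module $U$ is $\wedge^m\mathbb C^{2m}$ or a (half-)spin representation of $\mathfrak{so}_{4m-1}$, $\mathfrak{so}_{4m}$ or $\mathfrak{so}_{4m+1}$. Lemma (2.3) covers the first three cases for $m\ge5$, since the spin representation of $\mathfrak{so}_{4m-1}$ extends to $\mathfrak{so}_{4m}$. For $m=3$ they are Heisenberg or covered by (2.4).

There remains $\mathfrak{so}_{2l+1}$ with $l=2m\ge6$. Here the standard representation $T$ is a quotient of $\wedge^2U$; let $\beta\colon\wedge^2U\to T$ be the projection. It is non-zero on each pair of weight vectors whose weights add up to some $\pm\varepsilon_i$, because the Weyl group permutes these pairs transitively. Take $\mu_1=\frac12\sum\varepsilon_i$ and define weights $\mu_2,\mu_3,\mu_4$ by
$$\mu_1+\mu_2=\varepsilon_1,\qquad\mu_1+\mu_3=\varepsilon_2+\varepsilon_3,\qquad\mu_1+\mu_4=\varepsilon_4+\dots+\varepsilon_l.$$
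The four weights add up to 0. Evaluate the invariant 4-form $(\beta\wedge\beta)_T$ on the corresponding weight vectors. Exactly one of its three terms is non-zero. On the other hand $\omega^2$ vanishes on these vectors, as no two of the weights are opposite. $\square$

**(2.6) Lemma.** *Suppose $\mathfrak h\subsetneq\mathfrak k$, where $\mathfrak k$ is $\mathfrak{sl}(U)$, $\mathfrak{sp}(U)$ or $\mathfrak{so}(U)$. Then some $\wedge^kU\otimes\wedge^kU^\vee$ contains an $\mathfrak h$-invariant which is not $\mathfrak k$-invariant.*

*Proof.* It suffices to find an $\mathfrak h$-submodule of some $\wedge^kU$ which is not $\mathfrak k$-stable, and to take a projector onto it. If $\mathfrak k=\mathfrak{so}(U)$, take $\mathfrak h\subset\wedge^2U$; no proper ideal of $\mathfrak{so}(U)$ acts irreducibly. If $\mathfrak k=\mathfrak{sl}(U)$ and $U$ is the standard representation of $\mathfrak{sp}_{2l}$ or $\mathfrak{so}_{2l}$, then $\wedge^2U$, respectively $\wedge^lU$, is reducible under $\mathfrak h$.

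In the remaining cases the weight diagram of $U$ starts with a chain $\lambda_1>\dots>\lambda_{k-1}$ and then forks. Here $k=2$ if $\mathfrak h$ is not simple, $k=3$ for $\wedge^r\mathbb C^n$ with $2\le r\le n-2$, and $k=4$ for the spin and half-spin representations. Wedging the vectors of the chain with the first vector on either of two branches gives two independent highest weight vectors in $\wedge^kU$. This settles $\mathfrak k=\mathfrak{sl}(U)$.

Suppose $U$ is symplectic. The depths of two opposite weights, measured from the highest weight, add up to the depth of the lowest weight. This is at least $2$, $9$, $15$ in the three cases, and so exceeds $2k-3$. Hence neither wedge involves two opposite weights, and both are primitive. But the primitive part of $\wedge^kU$ is irreducible under $\mathfrak{sp}(U)$. $\square$

## §3. Hodge groups in dimension $\le11$.

**(3.1)** Apart from the standard representations of $\mathfrak{sl}_n$, $\mathfrak{sp}_n$ and $\mathfrak{so}_n$, the modules of §2 of dimension $\le11$ are the following: the cube, the spin representation of $\mathfrak{so}_7$, the modules $\wedge^2\mathbb C^5$ and $\mathbb C^3\otimes\mathbb C^3$, and the two-factor products $\mathbb C^2\otimes\mathbb C^a$ with $3\le a\le5$. Only the cube is symplectic. Non-classical blocks have dimension at least 8, and so do blocks of Type III.

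**(3.2) Proposition.** *If $X$ is simple with $g=\dim X\le11$ and $\mathfrak h\ne\mathfrak l$, then $X$ is as in* (e) *or* (f). *In case* (f) *all blocks are Heisenberg and no ideal acts on two blocks.*

*Proof.* The blocks are conjugate. Let $b$ be their number, so that each has dimension $2g/b$. Write $U=U_\sigma$.

Suppose $b=1$. There is only one non-compact ideal, so all simple ideals are conjugate, and so are the tensor factors of $U$ up to duality.

- In Type I these factors are symplectic and odd in number, and $\dim U\le22$. So $U$ is the cube or $\wedge^3\mathbb C^6$, and $X$ is as in (f).
- In Types II and III we have $\dim U=g$. By (3.1), $U$ is the cube, respectively the spin representation of $\mathfrak{so}_7$.
- In Type IV we have $\dim U\le g$, and $U$ is not self-dual under $\mathfrak h$ by (1.3)(iii). So $U$ is $\mathbb C^3\otimes\mathbb C^3$ or $\wedge^2\mathbb C^5$, and $d=1$.

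Suppose $b=2$. If the blocks are single then $U$ is a cube or the standard representation of $\mathfrak{sp}(U)$. If they are double then $\dim U\le5$. Assume that some ideal acts on both blocks. The set of such ideals is stable under conjugation, so it contains a non-compact ideal. Its complement is also stable and contains no non-compact ideal, so it is empty. For the modules just listed, this makes the two $U$'s isomorphic or dual under $\mathfrak h$, contradicting (1.3)(iii).

So no ideal acts on both blocks, and the blocks are not classical. Either they are cubes, giving the eightfold in (f), or they are of Type IV with $\dim U=4$ and $\mathfrak h_P=\mathfrak{sp}_4$ or $\mathfrak{so}_4$, giving the third row of (e).

Suppose $b\ge3$. The blocks have dimension $\le7$, so they are classical and the $\mathfrak h_P$ are simple. As $\mathfrak h\ne\mathfrak l$, each ideal acts on the same number $k\ge2$ of blocks. By (1.3)(iii) some ideal is compact. So $X$ is of Type IV and there are at least two ideals. Thus $b$ is composite, and $4b\le22$. We get $b=4$, $\dim U=2$, $d=1$ and $\mathfrak h=\mathfrak{sl}_2^2$, which is the fourth row of (e). $\square$

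**(3.3) Proposition.** *Let $Y$ and $Y'$ be simple and non-isogenous, with $\dim Y+\dim Y'\le11$. Suppose a simple ideal $\mathfrak s$ of $\mathfrak h(Y\times Y')$ acts on a block of $Y$ and on a block of $Y'$. Then $Y\times Y'$ is as in* (b), (c) *or* (d).

*Proof.* We may assume $\dim Y\le5$. By (3.2), a simple abelian variety of dimension $\le7$ has $\mathfrak h=\mathfrak l$ or is a Mumford fourfold.

First suppose all conjugates of $\mathfrak s$ are non-compact. By (1.3), $\mathfrak s$ acts alone on the two blocks, through minuscule representations $U$ and $U'$ that are neither isomorphic nor dual. As $\mathfrak{sp}_{2l}$ has only one minuscule representation, we get $\mathfrak s=\mathfrak{sl}(U)$ with $\dim U=\dim Y\in\{4,5\}$, and $U'$ is $\wedge^2U$ or its dual. Since $U'$ is not symplectic, the blocks of $Y'$ are double. So $\dim Y'$ is a multiple of 6, respectively 10. Hence $\dim Y=4$ and $\dim Y'=6$. By (1.3)(iii), $Y'$ is of Type III. This is (d).

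Now suppose $\mathfrak s$ has a compact conjugate, and let $c\ge2$ be the number of its conjugates. All of them act on both factors. By (1.3)(ii) and the dimension formula in (1.1), a simple variety of dimension $\le7$ with such an ideal is one of the following:

- a Mumford fourfold, with $c=3$;
- a fourfold of Type III, with $c=2$;
- a variety of dimension $cn$ whose endomorphism algebra is a CM-field of degree $2c$, with $\mathfrak h=\mathfrak{sl}_n^c$ and $(c,n)=(2,2)$, $(3,2)$ or $(2,3)$.

So $\dim Y=4$ and $\mathfrak s=\mathfrak{sl}_2$. Then $\dim Y'\le7$, and $Y'$ is in the list too. Two Mumford fourfolds, or two fourfolds of Type III, are excluded by (1.3)(iii). This leaves (b) and (c). $\square$

## §4. Proof of the main results.

**(4.1)** Assume $\mathcal B^\bullet(X)=\mathcal W^\bullet(X)$. By (1.5) every $\mathfrak g$-invariant in $\wedge V_{\mathbb C}$ is $\mathfrak l$-invariant. The center $\mathfrak z$ acts trivially on single blocks, and on the subspaces $\wedge^kU\otimes\wedge^kU^\vee\subset\wedge P$ for $P$ double. So (2.5) and (2.6) give (A).

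The $\mathfrak l$-invariants lie in $\bigotimes_P(\wedge P)^{\mathfrak h}$. We therefore also have the following.

$(*)$ Let $P_0,\dots,P_r$ be distinct blocks. Let $E_j\subset\wedge P_j$ be non-trivial irreducible $\mathfrak h$-submodules killed by $\mathfrak z$. Then $E_0\otimes\dots\otimes E_r$ has no non-zero $\mathfrak h$-invariant.

**(4.2)** We deduce (B). Let the simple ideal $\mathfrak s$ act on more than one block. At most one of these blocks is double, since otherwise the copies of $\mathfrak s$ in the spaces $U\otimes U^\vee$ contradict $(*)$. So let $P$ be a single block on which $\mathfrak s$ acts. Let $P'$ be any other block on which it acts, with irreducible constituent $U'$.

Suppose $\mathfrak h_P$ is simple. By (1.3), $\mathfrak s$ acts alone on $U'$, and $U'\not\cong P$ under $\mathfrak s$. So $\mathfrak s$ has more than one minuscule representation, and (A) leaves two cases.

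- $\mathfrak s=\mathfrak{sl}_6$, and $U'$ is $\mathbb C^6$ or its dual. Then $P'$ is double. The self-dual module of highest weight $\varpi_2+\varpi_4$ occurs in $\wedge^2P$ and in $\wedge^2U'\otimes\wedge^2U'^\vee$.
- $\mathfrak s=\mathfrak{so}_{12}$, and either $P'$ is the other half-spin module or $P'$ is double with $U'=\mathbb C^{12}$. The module $\wedge^4\mathbb C^{12}$ occurs in $\wedge^2P$, and in $\wedge^2P'$ or $\wedge^2U'\otimes\wedge^2U'^\vee$.

Both cases contradict $(*)$. So every single block on which $\mathfrak s$ acts has the form $A\otimes Q$ with $\dim A=2$. By (1.3)(i), $\mathfrak s$ has a compact conjugate. A double block on which $\mathfrak s$ acts is classical by (A). By (1.3)(ii) it is therefore of Type IV, or of Type III with $\mathfrak l_{P'}=\mathfrak{so}_4$.

Suppose $\mathfrak s=\mathfrak{so}(Q)$ with $\dim Q\ge6$. If $P'=A'\otimes Q'$ then $\mathfrak s=\mathfrak{so}(Q')$, and by (1) the Cartan square of the adjoint representation occurs in $\wedge^4P$ and in $\wedge^4P'$. If $P'$ is double then $\mathfrak s=\mathfrak{so}_6=\mathfrak{sl}(U')$. The traceless part of $\mathrm{Sym}^2Q$ then occurs in $\wedge^2P$ and in $\wedge^2U'\otimes\wedge^2U'^\vee\cong Q\otimes Q$. Again both cases contradict $(*)$.

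Hence $\mathfrak s=\mathfrak{sl}(A)$. (In a cube any of the three factors can serve as $A$.) Number the blocks on which $\mathfrak s$ acts as $P_0,\dots,P_r$, beginning with the double block if there is one, and continuing in order of increasing dimension. Put $w_j=\frac12\dim P_j$; these are even numbers.

If $P_j$ is single then $\wedge P_j$ contains the $\mathfrak g$-module $\mathrm{Sym}^{w_j}A$, by (1). If $P_0$ is double then $P_0=A\otimes N$. Here $N$ is $(\chi\oplus\chi^{-1})^m$ for a character $\chi$ of $\mathfrak z$, or a multiple of the 2-dimensional representation of the other ideal of $\mathfrak{so}_4$. In both cases $N$ has an invariant symplectic form. Since $\mathrm{Sym}^kA\otimes\wedge^kN\subset\wedge^kP_0$, it follows that $\wedge P_0$ contains $\mathrm{Sym}^kA$ for all even $k\le w_0$.

If $w_0>w_1$ then $P_0$ is double and $\mathrm{Sym}^{w_1}A$ occurs for both $P_0$ and $P_1$, contradicting $(*)$. So $w_0\le w_1\le\dots\le w_r$. If $w_i\le w_0+\dots+w_{i-1}$ for some $i\ge1$, the Clebsch–Gordan formula gives an invariant in $\bigotimes_{j\le i}\mathrm{Sym}^{w_j}A$, again contradicting $(*)$. This proves (B).

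For (C), suppose the ideals $\mathfrak{sl}(A_1)$ and $\mathfrak{sl}(A_2)$ of a cube $P=A_1\otimes A_2\otimes A_3$ act on classical blocks $P'$ and $P''$. These are double, and by (B) they have dimension $<8$. So each carries only one ideal, and $P'\ne P''$. The modules $\mathrm{Sym}^2A_1\otimes\mathrm{Sym}^2A_2\subset\wedge^2P$, $\mathrm{Sym}^2A_1\subset\wedge^2P'$ and $\mathrm{Sym}^2A_2\subset\wedge^2P''$ contradict $(*)$.

**(4.3)** Conversely, assume (A), (B) and (C). Choose an irreducible $\mathfrak h$-submodule $E_P\subset\wedge P$ for each block, and suppose $\bigotimes E_P$ has a non-zero $\mathfrak h$-invariant. We claim that all $E_P$ are trivial.

Suppose a simple ideal $\mathfrak s$ acts on some $E_P$. It must then act on at least two of them. So $\mathfrak s=\mathfrak{sl}(A)$, with blocks $P_0,\dots,P_r$ as in (B). Let $a_j$ be the highest weight of $\mathfrak s$ on $E_{P_j}$. As $P_j$ is a sum of $w_j=\frac12\dim P_j$ copies of $A$, we have $a_j\le w_j$. Let $i$ be maximal with $a_i\ne0$. The existence of an invariant requires $a_i\le\sum_{j<i}a_j$. So $i\ge1$, and $0<a_i<w_i$ by (B).

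Write $P_i=A\otimes Q$. By (1), some simple ideal $\mathfrak s'$ of $\mathfrak{so}(Q)$ acts on $E_{P_i}$. Like $\mathfrak s$, it must be isomorphic to $\mathfrak{sl}_2$, so $P_i$ is a cube. Then $\dim P_0<8$, and $P_0$ is classical. We have shown that every ideal acting on some $E_P$ acts on a classical block. Applied to both $\mathfrak s$ and $\mathfrak s'$ this contradicts (C), and the claim follows.

By the claim, (A) and (2.2),
$$(\wedge V_{\mathbb C})^{\mathfrak h}=\bigotimes_P(\wedge P)^{\mathfrak h}=\bigotimes_P(\wedge P)^{\mathfrak l_P}=(\wedge V_{\mathbb C})^{\mathfrak l}.$$
Taking $\mathfrak z$-invariants and using (1.5), we obtain Theorem (0.1).

**(4.4)** For Theorem (0.2) we must decide when $\mathcal W^\bullet=\mathcal D^\bullet$. If $\sigma$ is of Type III then $\Delta_\sigma\subset\mathcal W^\bullet\otimes\mathbb C$, and $\mathrm O(U_\sigma)$ acts on it by the determinant. So $\mathcal W^\bullet\ne\mathcal D^\bullet$.

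Suppose there is no factor of Type III. Then $(\wedge V_{\mathbb C})^{\mathfrak l}$ is a sum of characters $\prod_j\det(\,\cdot\,|U_{\sigma_j})^{a_j}$ of $L$. The action of the scalars in $\mathrm{GL}(U_{\sigma_j})$ shows that $|a_j|\le m_{\sigma_j}$. Every such $a$ occurs, in the top exterior power of a sum of $|a_j|$ copies of $U_{\sigma_j}$ or its dual for each $j$. By (1.5) and (1.6), $\mathcal W^\bullet\otimes\mathbb C$ is the part where $a$ is balanced. By (1.1), $\mathcal D^\bullet\otimes\mathbb C$ is the part where $a=0$. This proves (0.2).

**(4.5)** If $\mathrm{End}^0(X)=\mathbb Q$ then $V_{\mathbb C}$ is a single block. There is only one non-compact ideal, so all simple ideals are conjugate and hence isomorphic. This excludes $\mathfrak{sl}_2\oplus\mathfrak{so}_{2n}$ for $n\ge3$. Theorem (0.3) now follows from (2.2), (2.4) and (2.5).

**(4.6)** We turn to Theorem (0.4). The equality $\mathcal B^\bullet=\mathcal W^\bullet$ passes to abelian subvarieties, since restriction is surjective on Hodge classes. In cases (a), (b), (d) and (e) there is no Heisenberg block and $\mathfrak h\ne\mathfrak l$, so (A) or (B) fails. In case (c) condition (C) fails. This proves (i).

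Suppose $X$ has no such subvariety. By (3.3) no ideal acts on two non-isogenous simple factors. By (3.2) each simple factor has $\mathfrak h=\mathfrak l$ or is as in (f). Factors of the latter kind have multiplicity 1, as (a) is excluded. So (A) holds, and (B) and (C) are vacuous. The Hodge group splits as stated, because $\mathfrak h$ splits and $\mathfrak z$ acts trivially on factors of Type I.

**(4.7)** Finally we prove (0.5). Let $C(X)\subset H^\bullet(X,\mathbb Q)$ be the sum of the images of all algebraic correspondences from abelian varieties of CM-type. It is a subring containing the algebraic classes, and it is preserved by pull-back. Polarizable Hodge structures are semisimple, so the Hodge classes in $C(X)$ are sums of images of Hodge classes on varieties of CM-type. By [20] they are algebraic.

By (0.1) and the proof of (1.5), it suffices to show that every $\Delta_\sigma$ lies in $C(X)\otimes\mathbb C$. By the density statement in (1.4), $\Delta_\sigma$ is spanned by pull-backs of the corresponding space for the simple factor $Y$. So we may assume $X=Y$.

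If $Y$ is of CM-type there is nothing to prove. If $Y$ is a fourfold of Type III or has multiplicities $(2,2)$, then $t_\sigma=0$. So $\Delta_\sigma\subset\mathcal B^2(Y)\otimes\mathbb C$ and [14] applies.

In the other cases $k=\mathrm{End}^0(Y)$ acts with multiplicities $(p,q)$, where $q<p\le3$. Choose an elliptic curve $E$ with an action of $k$ such that $Y\times E^{p-q}$ has multiplicities $(p,p)$. If $p=3$, the hermitian form of a product polarization has negative determinant. Rescaling the polarization on one factor $E$, we can make the discriminant $-1$. So by [14] the Weil classes of $Y\times E^{p-q}$ are algebraic in each case. Their complex span contains $\Delta_\sigma\otimes\wedge^{p-q}H^1(E^{p-q})_\sigma$. Viewing them as correspondences from $E^{p-q}$ to $Y$ gives $\Delta_\sigma\subset C(Y)\otimes\mathbb C$. This proves (i).

In (ii), conditions (A), (B) and (C) follow from (3.2) and (3.3). Consider a simple non-CM factor of dimension $\le5$. If it is of Type III, it is a fourfold by (1.1). If it is of Type IV then $(e,n_\sigma)=(2,2)$ is excluded by (1.3)(iii). So $d=1$, and either $(e,n_\sigma)=(4,2)$, or $e=2$ with $3\le n_\sigma\le5$ and both multiplicities positive. Apart from the two excluded cases, these are the varieties allowed in (i).

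## §5. Examples.

The families below are instances of known constructions; see [1], [13], [18] and [23]. We recall them to show that the exceptions in our theorems occur.

**(5.1)** Let $G\subset\mathrm{Sp}(V,\phi)$ be a connected semisimple group over $\mathbb Q$. Let $J\in\mathrm{Lie}(G)_{\mathbb R}$ be a complex structure, polarized by $\phi$, which lies in no proper ideal defined over $\mathbb Q$. Then no proper $\mathbb Q$-subalgebra contains the whole $G(\mathbb R)^0$-orbit of $J$. There are only countably many such subalgebras. So a very general point of the orbit defines an abelian variety with Hodge group $G$.

**(5.2)** Let $T=\mathbb Q^{12}$ with the form $x_1^2+x_2^2-x_3^2-\dots-x_{12}^2$. Its even Clifford algebra is $M_{32}(\mathbb Q)\times M_{32}(\mathbb Q)$. So the half-spin representations are defined over $\mathbb Q$, and they carry the polarized Kuga–Satake complex structure $J=e_1e_2$. Applying (5.1) to the image of $\mathrm{Spin}(T)$ gives the case $(16,\mathfrak{so}_{12})$ of (0.3). The spin group of the first eleven variables gives the case $(16,\mathfrak{so}_{11})$.

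Now view $T$ as the hermitian space $\mathbb Q(i)^6$ of signature $(1,5)$, so that $J\in\mathfrak u(1,5)$. In one of the half-spin representations, the kernel of the center of $\mathfrak u(1,5)$ is a rational form of $\wedge^3\mathbb C^6$. On it $J$ acts through $\mathfrak{su}(1,5)$. This gives the case $(10,\mathfrak{sl}_6)$.

**(5.3)** Let $B$ be a quaternion algebra over a real quadratic field $F$, split at exactly one real place. Choose a pure quaternion $a$ with $a^2$ totally negative. For $n\ge3$, equip $B^n$ with the skew-hermitian form $\sum x_ia\bar y_i$, and let $\phi$ be its reduced trace down to $\mathbb Q$. Then $\phi$ is preserved by $\mathrm{SL}_1(B)$ acting on the left, and by the special unitary group acting on the right.

Define $J$ to be left multiplication by $\pm a/\sqrt{-a^2}$ at the split place, and right multiplication by $\pm a/\sqrt{-a^2}$ at the other place. At each place $\phi(Jx,x)$ is definite, and we choose the signs to make it positive. By (5.1) we obtain abelian varieties of dimension $4n$ with endomorphism algebra $F$ and two Heisenberg blocks $\mathbb C^2\otimes\mathbb C^{2n}$. They have no exceptional classes.

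More generally, take $3\le n_0\le\dots\le n_r$. Apply (5.1) to $\bigoplus B^{n_i}$, with the product of the special unitary groups and one diagonal copy of $\mathrm{SL}_1(B)$. We obtain a product $X$ of $r+1$ simple abelian varieties. By (0.2),
$$\mathcal B^\bullet(X)=\mathcal D^\bullet(X)\quad\Longleftrightarrow\quad n_i>n_0+\dots+n_{i-1}\ \text{ for all }i\ge1.$$
For instance, $(3,4,8)$ gives no exceptional classes, although the Hodge group is smaller than the product of those of the factors. The triple $(3,4,7)$ gives exceptional classes, although no product of two of the factors has any.
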